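\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The optimal degree for lifting closed curves simply}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57K20. Secondary: 57M10, 30F10}
\keywords{closed geodesics, self-intersections, finite covers, simple lifts}

\begin{abstract}
Every closed curve on an orientable surface has a simple lift in some finite cover, and Rivin asked how the degree of this cover depends on the number $k$ of self-intersections.
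We prove that degree at most $k+2$ suffices once $k$ exceeds an absolute constant, and that this is optimal on every surface of positive genus.
On a cusped hyperbolic surface, we deduce the largest degree needed for geodesics of length at most $L$, up to a bounded additive error.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected orientable surface of negative Euler characteristic, with or without boundary.
By a \emph{curve} we mean a primitive free homotopy class $\gamma$ of closed curves, and $i(\gamma)$ is its self-intersection number.
By a theorem of Scott \cite{Scott}, some finite cover of $\Sigma$ contains a closed lift of $\gamma$ which is homotopic to a simple closed curve.
Write $\deg(\gamma)$ for the least degree of such a cover, and put
$$f(k,\Sigma):=\max\{\deg(\gamma): i(\gamma)\le k\}.$$
Rivin \cite{Rivin} asked for bounds on this function. Our aim is to compute it.

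The first quantitative results were in terms of length.
Patel \cite{Patel} bounded the degree linearly in the length on compact surfaces, and Gupta and Kapovich \cite{GK} gave lower bounds.
Gaster \cite{Gaster} used curves which wind many times around a simple loop to show that $f(k,\Sigma)\ge k+1$.

In the other direction, Aougab, Gaster, Patel and Sapir \cite{AGPS} proved that $f(k,\Sigma)\le C(\Sigma)k$.
Arenas and Neumann-Coto \cite{ANC} removed the dependence on the surface by proving that $f(k,\Sigma)\le 5(k+1)$, with a stronger bound for planar surfaces.
As far as we know, this is the best upper bound in positive genus, and it leaves a factor of five.
We close the gap for all large $k$.

\begin{theorem}\label{Theorem1}
There is an absolute constant $K$ such that, for every $k\ge K$, every $\Sigma$ and every curve $\gamma$ on $\Sigma$ with $i(\gamma)\le k$,
\begin{enumerate}[label=\upshape(\arabic*)]
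\item $\deg(\gamma)\le k+2$,
\item if $k$ is even and $\deg(\gamma)=k+2$, then $\gamma$ is a corkscrew $\kappa\tau^k$ in an embedded pair of pants.
\end{enumerate}
If $\Sigma$ has positive genus, then $f(k,\Sigma)=k+2$ for all $k\ge K$.
\end{theorem}

Corkscrews are defined in Section \ref{SectionPrelim}. The constant $K$ is explicit but very large, and we prove no upper bound for smaller $k$.

The guiding idea comes from Vo's work \cite{Vo} on the shortest geodesics with at least $k$ self-intersections on a cusped surface, which builds on \cite{Basmajian,EP}.
She cuts a geodesic into a thick part and a set of winding strands, counts the self-intersections of each, and shows that an extremal geodesic puts essentially all of its winding into one strand.
We apply this principle with sheets in place of length, and with simple closed curves in place of cusps.
A strand which winds $\omega$ times requires about $\omega$ sheets. It creates $\omega$ self-intersections if it is the longest strand around its curve, and at least $3\omega$ otherwise. The rest of $\gamma$ requires few sheets.
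So only a curve with one dominant strand can be extremal, and for such a curve we build the cover around that strand.
Two further ingredients are needed: a decomposition of $\Sigma$ whose constants do not depend on the genus, and a way of completing covers that wastes almost no sheets.

Now let $X$ be an orientable complete hyperbolic surface of finite area with at least one cusp.
Following \cite{GK}, let $f_X(L)$ be the largest value of $\deg(\gamma)$ over primitive closed geodesics of length at most $L$.
Gaster \cite{Gaster} showed that $f_X(L)\ge e^{L/(2+\eta)}$ for every $\eta>0$ and all large $L$.
Let $d(X)$ be the least length of an essential arc joining the length one horocycle of a cusp to itself.

\begin{corollary}\label{Corollary1}
As $L\to\infty$, we have $f_X(L)=e^{(L-d(X))/2}+O_X(1)$.
\end{corollary}

Section \ref{SectionPrelim} contains the estimates on strands and the two ingredients just mentioned.
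Parts (1) and (2) of Theorem \ref{Theorem1} are proved in Section \ref{SectionProof}.
The matching lower bound and Corollary \ref{Corollary1} are in Section \ref{SectionCorollary}.

\section{Preliminary constructions}\label{SectionPrelim}

We give $\Sigma$ a hyperbolic metric with geodesic boundary, so that $\pi_1(\Sigma)$ acts freely on $\mathbb H^2$.
Throughout, $\gamma$ is a non-simple primitive closed geodesic with $i(\gamma)\le k$.
Its lifts to $\mathbb H^2$ are called \emph{axes}.
Self-intersections, counted with multiplicity, correspond to orbits of unordered pairs of crossing axes.

A pair of pants retracts onto the graph $\Theta$ with a black vertex, a white vertex, and three edges $e_1,e_2,e_3$ directed from black to white.
The three boundary components are represented by
$$\tau=e_1e_2^{-1},\qquad \kappa=e_3e_2^{-1},\qquad \sigma=\kappa\tau^{-1}=e_3e_1^{-1}.$$
A \emph{corkscrew} is a curve $\kappa\tau^m$ in a $\pi_1$-injective embedded pair of pants. It can be drawn with $m$ double points.

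\medskip\noindent\textit{Spirals.}
Let $a$ be a simple closed geodesic, possibly in $\partial\Sigma$. Let $F$ be a lift of $a$ with stabilizer $\langle\tau\rangle$, and let $\tg$ be an axis disjoint from $F$.
The number $m$ of integers $j\ge1$ for which $\tau^j\tg$ crosses $\tg$ is called a \emph{spiral number} of $\gamma$.

\begin{lemma}\label{LemmaSpiral}
Let $\ell$ be the length of $\gamma$. There are an arc length parametrization of $\tg$ and numbers $0<s_1<\dots<s_m<\ell/2$ with $\tg(s_j)=\tau^j\tg(-s_j)$.
In particular $m\le i(\gamma)$. If $m=i(\gamma)\ge2$, then $\gamma$ is a corkscrew $\kappa\tau^m$.
\end{lemma}

\begin{proof}
Let $M_0$ be the common perpendicular of $F$ and $\tg$. Parametrize $\tg$ from $M_0$, in the direction in which $\tau$ translates.
Let $M_j$ be the perpendicular to $F$ at distance $j\ell(a)/2$ from $M_0$ in this direction, and let $\rho_j$ be the reflection in $M_j$.
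Then $\tau^j=\rho_j\rho_0$, and $\tau^j\tg=\rho_j\tg$ crosses $\tg$ exactly when $M_j$ does.
This happens for $j=1,\dots,m$, at increasing parameters $s_j$, and $\tg(s_j)=\tau^j\tg(-s_j)$.

Let $M$ be the perpendicular to $\tg$ at $\tg(\ell/2)$, with reflection $\rho$.
Then $g=\rho\rho_0$ belongs to $\pi_1(\Sigma)$. Since $g\tau^{-m}=\rho\rho_m$ is not elliptic, $M$ is disjoint from $M_m$.
If $s_m\ge\ell/2$, then $M$ enters the quadrilateral bounded by $M_0,F,M_m,\tg$ and can leave only through $F$. It is not perpendicular to $F$, so $gF=\rho F$ crosses $F$. This is impossible because $a$ is simple.

Suppose that $m=i(\gamma)\ge 2$, so that the points $\gamma(\pm s_j)$ are all the self-intersections.
The arcs $\gamma[-s_m,-s_{m-1}]$ and $\gamma[s_{m-1},s_m]$ form a simple loop representing $\tau$, and $\gamma[-s_m,s_m]$ represents $\tau^m$.
The remaining arc $\kappa=\gamma[s_m,\ell-s_m]$ is a simple loop which touches the first one only at $\gamma(s_m)$.
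A regular neighborhood of the two loops is a pair of pants with boundary curves $\tau$, $\kappa$ and $\kappa\tau^{-1}$.
None of these is contractible, because $\gamma=\kappa\tau^m$ is not a power of $\tau$.
\end{proof}

\noindent\textit{Bridges and runs.}
Cut $\Sigma$ along disjoint simple closed geodesics. These geodesics and the components of $\partial\Sigma$ are called \emph{cuffs}, and the resulting surfaces are called \emph{pieces}.
Let $S$ be a piece with a trivalent spine $G$. For a pair of pants we always take $G=\Theta$.

The universal cover of $G$ is a planar trivalent tree. Each lift of a component of $\partial S$ corresponds to a \emph{boundary line} of the tree, that is, a line which always turns the same way.
Two distinct boundary lines are disjoint or share exactly one edge.

A lift $\tilde\alpha$ of an arc $\alpha$ of $\gamma\cap S$ joins two distinct boundary lines, its \emph{end lines}.
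The \emph{bridge} of $\tilde\alpha$ is the shortest path between them, and it is empty if they share an edge.
If $\gamma\subset S$, we count $\gamma$ as one arc. Its bridge is then the corresponding line in the tree, and the two ends of this line play the role of the end lines.

Now let $P$ be a piece which is a pair of pants.
A \emph{run} is a maximal subpath of a bridge which has at least two edges and lies in a boundary line. Runs are counted modulo $\pi_1(P)$.
Every interior vertex of a bridge is interior to exactly one run. Consecutive runs overlap in one edge, called a \emph{switch}.
A run with $t$ interior vertices has \emph{winding number} $\omega=\lfloor (t-1)/2\rfloor$, so that
\begin{equation}\label{EQturns}
2\omega+1\le t\le2\omega+2 .
\end{equation}

Identify a boundary line $F$ with $\mathbb R$, with the vertices at the integers. Its stabilizer is generated by a translation by $2$.
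Any other boundary line has a \emph{position} on $F$: the nearest vertex of $F$ if the two lines are disjoint, and the midpoint of their common edge otherwise.
The cyclic order of the boundary lines is compatible with their positions. Hence two lifted arcs cross if the positions of their end lines are distinct and alternate.
If a bridge has the run $[0,r]$ on $F$, its end lines have positions in $\{-\frac12,0\}$ and $\{r,r+\frac12\}$.
At least $\omega$ translates of the run contain any given vertex of $F$ in their interior. Therefore:
\begin{equation}\label{EQseparate}
\text{at least $\omega$ translates of the arc separate $F$ from any other given boundary line.}
\end{equation}

The next lemma counts linked pairs in the manner of \cite{CL}. Part (b) is a lower bound corresponding to the upper bounds for strands in a cusp in \cite[Lemma 3.2]{EP} and \cite[Lemma 2.5]{Vo}.

\begin{lemma}\label{LemmaCount}
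Suppose that $\gamma\cap P$ has $p$ arcs and $N$ runs, and let $W$ be the sum of the winding numbers.
Let $\omega_a,\omega_b,\omega_c$ be the largest winding numbers along the boundary components $a,b,c$ of $P$, taken to be $0$ if there is no run. Then
\begin{enumerate}[label=\upshape(\alph*)]
\item $N\le 4p+7\sqrt k$,
\item $k\ge(\omega_a+\omega_b+\omega_c)+3(W-\omega_a-\omega_b-\omega_c)$,
\item $k\ge 3\omega_a/2$ if some arc ends on $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A switch passes either from a left turn to a right turn or from a right turn to a left turn. This type is unchanged when the direction of the bridge is reversed, and the two types alternate along a bridge.
Let $x_i$ and $y_i$ be the numbers of switches of the two types over $e_i$.
Two switches of opposite types over the same edge give two crossing lifts whose bridges share exactly that edge. Hence $k\ge\sum_i x_iy_i$.

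Consider five consecutive runs, along boundary components $c_1,\dots,c_5$ with $c_j\neq c_{j+1}$. The pair $\{c_j,c_{j+1}\}$ determines the edge of $\Theta$ under the $j$-th switch.
Either $c_j=c_{j+2}$ for some $j$, or $c_4=c_1$ and $c_5=c_2$.
In both cases, two of the four switches have opposite types and lie over the same edge. Thus
$$\frac{N-4p}{4}\le\sum_i\min(x_i,y_i)\le\sqrt{3k}.$$

(b) We count crossing pairs whose bridges overlap in at least two edges of one boundary line. Such a pair determines the line, so the three boundary components contribute different self-intersections.

A run with $t+1$ edges crosses its translates by $2j$ for $1\le j\le\omega$, with overlap at least two. This gives $\omega$ self-intersections.
Now take two different runs along $F$, the shorter having $t+1$ edges and winding number $\omega$.
A translate of the shorter one can straddle a given end of the longer one with any overlap between $2$ and $t$ of the correct parity. There are at least $\omega$ such overlaps at each end, so the pair gives $2\omega$ self-intersections.
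Runs with winding numbers $\omega_1\ge\omega_2\ge\cdots$ along one boundary component therefore give at least $\omega_1+3\omega_2+5\omega_3+\cdots$ self-intersections. This proves (b).

(c) Let $F$ be a boundary line over $a$, and let $\tilde\beta$ be a lifted arc having $F$ as an end line.
By \eqref{EQseparate}, $\tilde\beta$ crosses $\omega_a$ translates of the arc containing the largest run on $F$.
Each self-intersection arises at most twice in this way.
The bridges in these crossing pairs have no common edge, so these self-intersections differ from the $\omega_a$ produced by the run itself.
\end{proof}

\noindent\textit{Partial covers.}
A \emph{partial cover} of a spine $G$ is a finite graph $Y$ with a locally injective graph map to $G$.
Its \emph{multiplicity} is the largest number of vertices over a vertex of $G$.
A partial cover of multiplicity at most $n$ extends to an $n$-sheeted cover, by extending partial bijections to bijections \cite{Stallings}. Covers are allowed to be disconnected.
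A \emph{circuit of degree $d$} in $Y$ is a closed path which lifts the $d$-th power of a boundary path, with $d$ minimal.
In a cover, the circuits correspond to the boundary components.

A partial cover of $\Theta$ is a bipartite graph whose edges are properly colored by $1,2,3$. Its circuits are its two-colored cycles.

We use the following theorem of Gleason \cite{Husemoller}, see also \cite{Bertram}: \emph{every even permutation of $r$ letters is a product of two $r$-cycles}.
Its use in constructing covers goes back to \cite{Husemoller,EKS}. We need a version in which almost all of the cover is prescribed.

\begin{lemma}\label{LemmaCompletion}
Let $Y$ be a partial cover of $\Theta$ with $h$ circuits and multiplicity at most $n-2$. If $n+h$ is odd, then $Y$ extends to an $n$-sheeted cover with exactly one new circuit over each boundary component.
\end{lemma}

\begin{proof}
Add isolated vertices until there are $n$ of each color, and let $x',x''$ be two isolated black vertices.

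First supply the missing edges of color $1$, one black vertex at a time, ending with $x',x''$.
For a black vertex other than $x',x''$, at least three white vertices are available, and at most two of them would close a circuit.
For $x'$ and $x''$, no choice closes a circuit. So we can complete color $1$ without creating a circuit.

Complete color $2$ in the same way, again ending with $x',x''$.
The vertex $x'$ has no edge of color $3$, so at most one of its two choices closes a circuit, and we take the other.
The last edge, at $x''$, closes one circuit with colors $1,2$ and none with colors $2,3$.

Let $B$ and $B'$ be the sets of black and white vertices which lack color $3$. They have the same size $r\ge2$.
For $i=1,2$, following the path with colors $i,3$ from a vertex of $B'$ to its other end defines a bijection $u_i\colon B'\to B$.
A bijection $\pi\colon B\to B'$ completes the cover. The new circuits with colors $i,3$ correspond to the cycles of $u_i\pi$.

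The three boundary permutations of a cover have trivial product, so the total number of circuits has the parity of $n$.
Since $n+h$ is odd, $u_1\pi$ and $u_2\pi$ together have an even number of cycles. Hence $u_2u_1^{-1}$ is even.
Write $u_2u_1^{-1}=z_2z_1^{-1}$ with $r$-cycles $z_1,z_2$, and take $\pi=u_1^{-1}z_1$. Then $u_i\pi=z_i$ for $i=1,2$.
\end{proof}

\noindent\textit{Cutting the surface.}
For the rest of this section, we perturb $\gamma$ slightly so that it has only double points.
The axes are still embedded lines. Two of them cross once if their endpoints are linked, and are disjoint otherwise.
For a path $\beta$ transverse to $\gamma$, let $|\beta|$ be the number of crossings with $\gamma$.

As in any arrangement of pseudolines, two points of $\mathbb H^2$ off the axes are joined by a path which crosses only the axes separating them, once each.
An axis which meets a disc crosses its boundary at least twice. Consequently,
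\begin{equation}\label{EQdisc}
\text{a point of a disc $\Delta\subset\Sigma$ is joined to $\partial\Delta$ with at most $|\partial\Delta|/2$ crossings.}
\end{equation}

A \emph{$D$-family} is a non-empty finite family of disjoint non-contractible simple closed curves, in general position with $\gamma$ and containing $\partial\Sigma$, with two properties. Each curve $c$ of the family has $|c|\le D$, and each point of $\Sigma\setminus\gamma$ is joined to the family with at most $D$ crossings.
Parallel curves are allowed.
The following proof uses level sets, as in \cite{LT,AH}.

\begin{lemma}\label{LemmaLevels}
If $q:=\lceil\sqrt k\,\rceil\ge3$, there is a $6q$-family.
\end{lemma}

\begin{proof}
Let $Z$ be a point, a simple closed curve, or $\partial\Sigma$.
The \emph{level} of a component of $\Sigma\setminus\gamma$ is the least number of crossings on a path from it to $Z$.
Let $V_j$ be a thin regular neighborhood of the closure of the union of the components of level at most $j$. Choose these neighborhoods nested, and let $\beta_j$ be the frontier of $V_j$.

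Points of $\beta_j\setminus\gamma$ have level $j+1$ or $j+2$.
The multicurve $\beta_j$ crosses $\gamma$ only near double points, and at most twice near each. A double point contributes for at most two values of $j$.
Hence $\sum_j|\beta_j|\le4k$, and among any $q$ consecutive values of $j$ there is one with $|\beta_j|\le4q$.

Suppose first that $\Sigma$ is closed. Take $Z$ to be a point, and choose $j\in[2q,3q)$ with $|\beta_j|\le4q$.
If all loops in $V_j$ were contractible in $\Sigma$, then $V_j$ would lie in a disc bounded by a component of $\beta_j$. This contradicts \eqref{EQdisc}, because a path from $Z$ to $\beta_j$ has more than $2q$ crossings.
Every loop in $V_j$ is a product of loops based at $Z$ with at most $2j+2\le6q$ crossings, so one of these is non-contractible.
Cutting it at its double points gives a non-contractible simple closed curve $c_0$ with $|c_0|\le6q$.

From now on, let $Z=c_0$ if $\Sigma$ is closed, and $Z=\partial\Sigma$ otherwise.
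For each $i\ge0$ choose $j_i\in[iq,(i+1)q)$ with $|\beta_{j_i}|\le4q$.
Our family consists of $Z$ and the non-contractible components of the $\beta_{j_i}$.

Let $x$ be a point of level $\lambda\ge4q$, and let $j$ be the largest $j_i$ with $j+3q\le\lambda$.
A shortest path from $x$ to $Z$ first meets $\beta_j$, at a component $\beta$, after fewer than $5q$ crossings.
Suppose that $\beta$ bounds a disc. The component of $V_j$ adjacent to $\beta$ contains a non-contractible curve, so the disc lies on the other side of $\beta$ and contains $x$.
Then \eqref{EQdisc} gives $\lambda\le j+2+2q<j+3q$, a contradiction. So $\beta$ belongs to the family.
\end{proof}

\begin{lemma}\label{LemmaSpine}
Let $S$ be a complementary component of a $D$-family which is not an annulus. Then $S$ has a trivalent spine each of whose edges is dual to an embedded arc $\eta$ with $|\eta|\le2D+1$.
\end{lemma}

\begin{proof}
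This is the usual tree--cotree construction. Triangulate $S$ transversally to $\gamma$, so finely that each edge crosses $\gamma$ at most once and each vertex is joined to $\partial S$ by an edge path with at most $D$ crossings.
Choose a spanning forest of such paths, rooted on $\partial S$.
The graph dual to the interior edges outside the forest is a spine of valence at most three.
Extending such an edge by two paths of the forest and perturbing gives the dual arc.
Finally, delete leaves repeatedly and suppress the vertices of valence two.
\end{proof}

\begin{lemma}\label{LemmaDecomposition}
Let $0<\delta<1$ and $\eps=60\delta$, and suppose that $6\cdot 7^{2/\delta}\lceil\sqrt k\,\rceil\le\delta k$. Then $\Sigma$ can be cut into pieces with non-empty boundary so that
\begin{enumerate}[label=\upshape(\roman*)]
\item the geodesic $\gamma$ crosses each cuff at most $\eps k$ times,
\item every piece which is not a pair of pants has a trivalent spine in which each edge is traversed at most $\eps k$ times by the bridges of the arcs,
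\item if a cuff bounds a piece which is not a pair of pants, then every run along this cuff has winding number at most $\eps k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the family of Lemma \ref{LemmaLevels}.
The curves of a family which lie in one isotopy class span an annulus, possibly reduced to one curve. We call it a \emph{tube}.
A tube is \emph{heavy} if it contains more than $\delta k$ double points of $\gamma$, and \emph{light} otherwise.

\smallskip\noindent\textit{Surrounding the heavy tubes by pairs of pants.}
Suppose that an end $c$ of a heavy tube of a $D$-family bounds a component $S$ outside the tube which is not a pair of pants.
Lemma \ref{LemmaSpine} gives an essential arc $\eta$ in $S$ from $c$ to a boundary component $c'$, possibly equal to $c$, with $|\eta|\le2D+1$.
A thin neighborhood of $c\cup\eta\cup c'$ in $S$ is a pair of pants. Adding its new boundary curves produces a $7D$-family, in which this end of the tube bounds a pair of pants.

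Repeat the operation as long as possible. Pairs of pants are never cut, tubes can only grow, and there are never more than $1/\delta$ heavy tubes. So the process stops after at most $2/\delta$ steps.
We obtain a $D$-family with $D\le\delta k$, in which every non-annular component adjacent to a heavy tube is a pair of pants.
The cuffs are the geodesics isotopic to the tubes. The pieces correspond to the non-annular components, and (i) holds.

\smallskip\noindent\textit{Short paths near a light tube.}
In a light tube, the graph formed by $\gamma$ has at most $2\delta k+D$ edges. Hence any two points of the tube are joined inside it with at most $3\delta k$ crossings.

Let $S$ be a non-annular component adjacent to the tube along $c$, and take $\eta$ and $c'$ as above.
If $c'\ne c$, form the loop $\eta c'\eta^{-1}$. If $c'=c$, close up $\eta$ along $c$.
This gives a loop in $S$ with at most $6D$ crossings which is not a power of $c$.
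Therefore, at every point of the tube there is a loop
\begin{equation}\label{EQloop}
\text{with at most $12\delta k$ crossings, representing some $g\in\pi_1(S)\setminus\langle c\rangle$.}
\end{equation}

\smallskip\noindent\textit{Axes which cut off a point.}
Let $x$ lie in a lift of a light tube, and let $F$ be the corresponding geodesic.
An axis \emph{cuts off} $x$ if it separates $x$ from both endpoints of $F$. We claim that at most $24\delta k$ axes do so.

Such an axis bounds a half-plane $H\ni x$, whose ideal boundary lies in one of the two open arcs determined by the endpoints of $F$. Fix one of these arcs, $I$.
Suppose that a component $S$ is adjacent to the tube on the side opposite to $I$, and take $g$ as in \eqref{EQloop}.
Then $I\cap gI=\emptyset$. The axes bounding $H$ and $gH$ are unlinked, hence disjoint, and so $H\cap gH=\emptyset$.
Thus $g^{-1}x\notin H$, and the axis separates $x$ from $g^{-1}x$. There are at most $12\delta k$ such axes.
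If instead the tube ends on $\partial\Sigma$ on the side opposite to $I$, then the axis separates $x$ from the corresponding lift of $\partial\Sigma$, and there are at most $3\delta k$ such axes. The claim follows.

Now let $x_1,x_2$ lie in lifts of light tubes, with geodesics $F_1,F_2$, and suppose that they are joined by a path with at most $12\delta k$ crossings.
An axis which separates the endpoints of $F_1$ from those of $F_2$ either crosses this path or cuts off $x_1$ or $x_2$. Hence
\begin{equation}\label{EQsep}
\text{at most $60\delta k=\eps k$ axes separate the endpoints of $F_1$ from those of $F_2$.}
\end{equation}

\smallskip\noindent\textit{Conclusion.}
All tubes adjacent to a piece which is not a pair of pants are light. Give such a piece the spine of Lemma \ref{LemmaSpine}.
If a bridge traverses an edge of the tree, then its axis separates the two boundary lines through that edge. Applying \eqref{EQsep} to the dual arc gives (ii).
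For (iii), consider a run along a boundary line $F$ in a pair of pants $S$, where the tube of $F$ is light. Take $g$ as in \eqref{EQloop}, and apply \eqref{EQseparate} and \eqref{EQsep} to $F$ and $gF$.
\end{proof}

\section{The proof of Theorem \ref{Theorem1}}\label{SectionProof}

We begin by fixing the constants. Set
$$\eps:=\frac1{2000},\qquad \delta:=\frac{\eps}{60},\qquad K:=10^{500000}.$$
The hypothesis of Lemma \ref{LemmaDecomposition} then holds for every $k\ge K$.
From now on $\gamma$ is again a geodesic.
Everything except the case of corkscrews is contained in the following statement.

\begin{lemma}\label{LemmaMain}
Let $k\ge K$ be even, and let $n=k+1$. If $i(\gamma)\le k$ and all spiral numbers of $\gamma$ are at most $k-1$, then $\deg(\gamma)\le n$.
\end{lemma}

Assume the hypotheses of Lemma \ref{LemmaMain}, and cut $\Sigma$ as in Lemma \ref{LemmaDecomposition}.
A cover of a piece $S$ is \emph{adapted} if the arcs of $\gamma\cap S$ have lifts with the following properties.
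\begin{itemize}
\item Their ends lie on pairwise distinct boundary components of degree two. We call these components \emph{marked}.
\item They can be homotoped to pairwise disjoint embedded arcs, with their ends moving along the boundary.
\end{itemize}
If $\gamma\subset S$, we require instead a closed lift homotopic to a simple closed curve.

For an arc $\alpha$, choose a lift and form the union of its bridge and its two end lines.
Close up each end line to a cycle which covers the boundary path twice. This gives a partial cover $Y_\alpha$.
It consists of two marked circuits, which are either joined by the bridge or glued along one edge.
If $\gamma\subset S$, let $Y_\gamma$ be the cycle given by the reduced closed path of $\gamma$.
Let $Y^0_S$ be the disjoint union of the $Y_\alpha$.

Every cover containing $Y_S^0$ is adapted. Indeed, draw each arc along its bridge, and join the ends of the bridge to the marked components through their collars. If the bridge is empty, draw the arc across the common edge.
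When $S$ is a pair of pants, the only circuits of $Y_S^0$ are the marked ones.

For a pair of pants, $Y^0_S$ may have too many vertices, and the next lemma reduces their number.
Call a boundary component \emph{deep} if it carries a run of winding number greater than $3k/4$.

\begin{lemma}\label{LemmaPants}
For each piece $P$ which is a pair of pants, there is a partial cover $Y_P$ with the following properties.
Its multiplicity is at most $7k/8+20\eps k$, and its only circuits are the marked ones.
An $n$-sheeted cover containing $Y_P$ is adapted, provided that every deep boundary component has connected preimage.
\end{lemma}

\begin{proof}
Use the notation of Lemma \ref{LemmaCount}, with $\omega_a\ge\omega_b\ge\omega_c$.
By \eqref{EQturns}, the multiplicity of $Y_P^0$ is at most $W+N+5p$.
Since $p\le2\eps k$, Lemma \ref{LemmaCount}(a) gives
\begin{equation}\label{EQerror}
N+5p+1\le20\eps k .
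\end{equation}

\smallskip\noindent\textit{Case 1: $\omega_a\le3k/4$.}
We let the largest runs along $a$ and $b$ share their sheets.
If $\omega_b\le1$, take $Y_P=Y_P^0$. Otherwise put $s=\omega_b-1$, and name the colors so that $a$ uses $1,2$ and $b$ uses $2,3$.
By \eqref{EQturns}, the interiors of the two runs contain paths
$$y_0,x_1,y_1,\dots,x_s,y_s,x_{s+1}\qquad\text{and}\qquad x'_0,y'_1,x'_1,\dots,y'_s,x'_s,y'_{s+1},$$
in which the $x_i,x_i'$ are black and the edges $x_iy_i$ and $x'_iy'_i$ have color $2$.
Let $Y_P$ be obtained by identifying $x_iy_i$ with $x_i'y_i'$ for $1\le i\le s$.

The vertices of the first path have no edge of color $3$, and those of the second have no edge of color $1$.
So $Y_P$ is a partial cover, and no circuit with colors $1,2$ or $2,3$ has been created.
The new paths with colors $1,3$ are of the form $\dots,x_{i+1},y_i,x_{i-1},\dots$. The index is monotone along them, so they do not close up either.

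In a cover containing $Y_P$, draw the arcs as before, and then push the run along $a$ into the collar of the boundary component which it follows.
This component is unmarked, so its collar contains no other arc. The arcs are now embedded and disjoint.

By Lemma \ref{LemmaCount}(b) and $\omega_b\ge\omega_c$, we have $k-\omega_a\ge2(W-\omega_a-\omega_b)$. Hence
$$W-\omega_b\le\frac{k+\omega_a}2\le\frac{7k}8 .$$
The multiplicity of $Y_P$ is at most $W-\omega_b+1+N+5p$, and \eqref{EQerror} gives the required bound.

\smallskip\noindent\textit{Case 2: $\omega_a>3k/4$.}
We record the complement of the dominant run in place of the run itself.
Let $\tilde\alpha$ be a lifted arc containing this run, as the interval $[0,r]$ of a boundary line $F$. Let $\tau$ be the element which translates $F$ by $+2$.
Let $E,E'$ be the end lines of $\tilde\alpha$, and let $x<y$ be their positions.

The axis containing $\tilde\alpha$ crosses its translate by $\tau^j$ whenever $0<2j<y-x$. Since all spiral numbers are at most $n-2$, we get $y-x\le2n-2$.
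With $u=\lfloor x\rfloor$ and $v=\lceil y\rceil$, this gives
\begin{equation}\label{EQgap}
v<u+2n .
\end{equation}
Thus the lines $\tau^nE$ and $E'$ are disjoint. The shortest path between them has three parts: a tail from $\tau^nE$ to the vertex $u+2n$, the segment of $F$ from $u+2n$ back to $v$, and a tail from $v$ to $E'$.
The tails may be trivial. They are copies of the parts of the bridge of $\tilde\alpha$ before and after the run.
Let $Y_\alpha'$ consist of this path and two marked circuits, obtained by closing up $\tau^nE$ and $E'$.

If $\gamma\subset P$, then $u=0$ and $v=r\le2n-2$. In the closed path of $\gamma$, replace the run by the path of $2n-r$ edges which goes the other way along $F$, and let $Y'_\gamma$ be the resulting cycle.
This cycle is reduced and uses all three colors, so it is not a circuit.

Let $Y_P$ be obtained from $Y_P^0$ by replacing $Y_\alpha$ with $Y'_\alpha$.
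We have removed at least $\omega_a$ vertices of each color. Since $r\ge2\omega_a+2$, we have added at most $k-\omega_a$ of each color.
Lemma \ref{LemmaCount}(b) gives $W\le k$. So the multiplicity is at most
$$2(k-\omega_a)+N+5p<k/2+20\eps k.$$

Consider an $n$-sheeted cover containing $Y_P$ in which $a$ has connected preimage.
The circuit over $a$ is an embedded cycle with $2n$ edges, so the vertices $u$ and $u+2n$ of $F$ have the same image.
Hence $\alpha$ has a lift homotopic to the path which follows the first tail, then this circuit from $u$ to $v$, and then the second tail. If $\gamma\subset P$, this lift is closed.
By \eqref{EQgap}, the middle part is embedded. Push it into the collar of the boundary component over $a$, which contains no other arc.
The tails lie in $Y_\alpha'$, which is disjoint from the other $Y_\beta$. So the cover is adapted.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemmaMain}]
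We construct adapted $n$-sheeted covers of all the pieces with matching boundary degrees, and then glue them.

\smallskip\noindent\textit{Choosing the boundary degrees.}
Let $S$ be a piece which is not a pair of pants.
By (i) and (ii) of Lemma \ref{LemmaDecomposition}, the bridges contribute at most $3\eps k$ vertices of $Y_S^0$ over each vertex of the spine, and the marked circuits contribute at most $6\eps k$.
Extend $Y_S^0$ to a cover of degree at most $9\eps k$, and let $S'$ be the disjoint union of two copies of it.
Then $S'$ is adapted, and its degree $d_S\le18\eps k$ is even.

To each boundary component of each piece we assign a list of positive integers.
If the piece $S$ is not a pair of pants, the list consists of the degrees of the boundary components of $S'$ over it.
If the piece is a pair of pants, and $p'$ arc ends lie on the component, the list consists of $2p'$ copies of the number $2$.
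Every list has an even number of entries, with sum at most $18\eps k$.

For a cuff $c$, let $\Lambda_c$ be the concatenation of the lists from its sides. Let $\lambda_c\le36\eps k$ be its sum.
We will arrange that, on each side of $c$, the degrees of the boundary components over $c$ are
\begin{equation}\label{EQtype}
\text{the entries of $\Lambda_c$, together with $n-\lambda_c$.}
\end{equation}

Suppose that $c$ is a deep boundary component of a pair of pants.
Then $\gamma$ does not cross $c$, by Lemma \ref{LemmaCount}(c). Every piece bounded by $c$ is a pair of pants, by Lemma \ref{LemmaDecomposition}(iii).
So $\Lambda_c$ is empty, and \eqref{EQtype} says that $c$ has connected preimage.

\smallskip\noindent\textit{Covering the pieces.}
Let $P$ be a pair of pants. Add disjoint cycles to $Y_P$ so that its circuits over each boundary component $c$ have the degrees listed in $\Lambda_c$.
The number of circuits is now even, and the multiplicity is at most
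$$7k/8+20\eps k+108\eps k\le n-2 .$$
Since $n$ is odd, Lemma \ref{LemmaCompletion} gives an $n$-sheeted cover satisfying \eqref{EQtype}. It is adapted by Lemma \ref{LemmaPants}.

Let $S$ be any other piece. Cut it into pairs of pants in any way.
Assign the empty list to the new curves. To each component $c$ of $\partial S$, assign the part of $\Lambda_c$ which comes from the other side of $c$, if there is one.
In each pair of pants, apply Lemma \ref{LemmaCompletion} with the odd number $n-d_S$ of sheets to a disjoint union of cycles with the assigned degrees.
The new curves have connected preimages, so these covers glue to a cover $S''$ of $S$.
Then $S'\sqcup S''$ is an adapted $n$-sheeted cover satisfying \eqref{EQtype}.

\smallskip\noindent\textit{Gluing.}
Let $z$ be a crossing of $\gamma$ with a cuff. The chosen lifts of the two arcs at $z$ end on two marked circles, both of degree two.
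Glue these circles by the isomorphism of covers which matches the two endpoints.
By \eqref{EQtype}, the remaining circles over each interior cuff can be glued in pairs of equal degree.
We obtain an $n$-sheeted cover of $\Sigma$ in which the lifted arcs form a closed lift of $\gamma$.

Each marked circle contains exactly one endpoint on each side. So the motion of the endpoints during the homotopies can be undone by an isotopy supported in the collars of the marked circles.
The lifted arcs are therefore homotopic to disjoint embedded arcs relative to their endpoints, and the lift of $\gamma$ is homotopic to a simple closed curve.
Finally, pass to the component of the cover which contains it.
\end{proof}

\begin{proof}[Proof of parts (1) and (2) of Theorem \ref{Theorem1}]
Let $k\ge K$ and $i(\gamma)\le k$. By Lemma \ref{LemmaSpiral}, all spiral numbers are at most $k$.
If $k$ is odd, Lemma \ref{LemmaMain} applied to $k+1$ gives $\deg(\gamma)\le k+2$.

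Let $k$ be even. If all spiral numbers are at most $k-1$, then Lemma \ref{LemmaMain} gives $\deg(\gamma)\le k+1$.
Otherwise, Lemma \ref{LemmaSpiral} shows that $\gamma$ is a corkscrew $\kappa\tau^k=\sigma\tau^{k+1}$ in a pair of pants $P$. This proves (2).
It remains to treat this corkscrew.

Apply Lemma \ref{LemmaCompletion}, with $k+2$ sheets, to three disjoint circuits of degree one, one over each boundary component.
We get a cover of a pair of pants with degrees $1$ and $k+1$ over each boundary component.
Extend $P$ to a pants decomposition of $\Sigma$, use this cover on every pair of pants, and glue.

The sheet fixed by $\sigma$ differs from the sheet fixed by $\tau$, so it lies on the $(k+1)$-cycle of $\tau$. Hence it is fixed by $\sigma\tau^{k+1}$, and $\gamma$ has a closed lift.
The only self-intersections of $\gamma$ are the points $\gamma(\pm s_j)$ of Lemma \ref{LemmaSpiral}, and the loop $\gamma[-s_j,s_j]$ represents $\tau^j$.
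For $1\le j\le k$, the element $\tau^j$ fixes no sheet of the $(k+1)$-cycle. So none of these loops closes up in the lift, and the lift is simple.
\end{proof}

\section{Corollary and remarks}\label{SectionCorollary}

Our lower bounds use the following observation, which is the mechanism behind \cite{Gaster}.
Suppose that $\gamma$ lifts simply to the cover given by a subgroup $H$, and let $\tg$ be any axis.
After conjugating $H$, we may assume that $H$ contains the stabilizer of $\tg$ and that no $H$-translate of $\tg$ crosses $\tg$. Therefore, for any element $\tau$,
\begin{equation}\label{EQlower}
\text{if $\tau^j\tg$ crosses $\tg$ for $1\le j\le m$, the cosets $H,H\tau,\dots,H\tau^m$ are distinct.}
\end{equation}
The following example completes the proof of Theorem \ref{Theorem1}.

\begin{example}\label{Example1}
Let $\Sigma$ have positive genus and let $k\ge1$. We show that $f(k,\Sigma)\ge k+2$.

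Cut a one-holed torus in $\Sigma$ along a non-separating curve to obtain a pair of pants. Label its boundary so that $\tau$ and $\sigma$ are the two copies of this curve.
Then $\sigma$ is conjugate to $\tau^{\pm1}$ in $\pi_1(\Sigma)$. Consider the corkscrew
$$\gamma=\kappa\tau^k=\sigma\tau^{k+1}=e_3e_2^{-1}(e_1e_2^{-1})^k,$$
which has $i(\gamma)\le k$.
The axis of this element has a run of $2k+1$ edges along the boundary line of $\tau$, so it crosses its translates by $\tau,\dots,\tau^k$.

Suppose that $\gamma$ lifts simply to a cover of degree at most $k+1$, and take $H$ as above.
By \eqref{EQlower}, the degree equals $k+1$, and $\tau$ acts on the cosets as a $(k+1)$-cycle.
Then $\tau^{k+1}$ acts trivially, so $\sigma$ fixes the coset $H$.
This is impossible, since $\sigma$ is conjugate to $\tau^{\pm1}$, which has no fixed point.
\end{example}

For Corollary \ref{Corollary1} we use the theorem of Vo \cite[Theorem 1.1]{Vo}.
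It states that there is a constant $K(X)$ with the following property. For $k\ge K(X)$, every shortest closed geodesic on $X$ with at least $k$ self-intersections is freely homotopic to $\kappa\tau^k$, where $\tau$ is a loop around a cusp and $\kappa$ is a non-contractible simple loop not homotopic to $\tau$.

\begin{proof}[Proof of Corollary \ref{Corollary1}]
Normalize a cusp so that its stabilizer is generated by $\tau\colon z\mapsto z+1$. Its length one horocycle lifts to the line $\operatorname{Im}z=1$.
An element $\kappa$ with lower left entry $r\ne0$ moves this line to a horocycle at distance $2\log|r|$ from it.
So the least value of $|r|$, over all cusps, is $r_0=e^{d(X)/2}$.
Moreover $\tr(\kappa\tau^j)=\tr\kappa+jr$. If $\kappa$ is hyperbolic, its axis is a semicircle of Euclidean diameter $\sqrt{(\tr\kappa)^2-4}/|r|$.

For the upper bound, let $\gamma$ have length at most $L$, and let $k=i(\gamma)$. By Theorem \ref{Theorem1}, we may assume that $k\ge\max\{K,K(X)\}$, since otherwise $\deg(\gamma)$ is bounded.
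Take $\kappa\tau^k$ as in Vo's theorem. Its length is at most $L$.
Since $\kappa$ is simple, it is parabolic or its axis has diameter at most $1$. In both cases $|\tr\kappa|\le|r|+2$. Hence
$$2\cosh\frac L2\ge|\tr(\kappa\tau^k)|\ge(k-1)r_0-2 ,$$
and Theorem \ref{Theorem1} gives $\deg(\gamma)\le k+2\le e^{L/2}/r_0+O(1)$.

For the lower bound, choose a cusp and an element $\kappa$ with $|r|=r_0$. For large $L$, choose $j$ such that
$$2\cosh\frac L2-r_0<|\tr(\kappa\tau^j)|\le2\cosh\frac L2 .$$
The axis of $\kappa\tau^j$ has diameter $\Delta=e^{L/2}/r_0+O(1)$, and it projects to a primitive closed geodesic $\gamma$ of length at most $L$.
It crosses its translate by $\tau^i$ for every $1\le i<\Delta$. So $\deg(\gamma)\ge\Delta$ by \eqref{EQlower}.
\end{proof}

\begin{remark}
The size of $K$ comes from the factor $7^{2/\delta}$ in Lemma \ref{LemmaDecomposition}, and we have not tried to reduce it.
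Example \ref{Example1} holds for every $k\ge1$, and we know of no curve with $\deg(\gamma)>i(\gamma)+2$.
Our method does not decide whether one exists with $i(\gamma)<K$, because it spends a few sheets on every crossing of $\gamma$ with a cuff.
\end{remark}

\end{document}
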